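# An elementary proof of lens rigidity for a particle in a Yang–Mills field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain, Uhlmann and Zhou proved that, in dimension at least three and under convexity assumptions, the lens data of Wong's equations determine a Yang–Mills potential up to gauge. We give a short, self-contained proof. It uses Plancherel's theorem, the inverse function theorem and basic ODE theory. It needs no pseudodifferential calculus, no determination of boundary jets and no gluing of local gauges.

## 1. Introduction

Let $(M,g)$ be a compact connected Riemannian $n$-manifold with boundary, and let $i:\partial M\to M$ be the inclusion. Let $G$ be a compact matrix Lie group, $\langle\cdot,\cdot\rangle$ an Ad-invariant inner product on its Lie algebra $\mathfrak g$, and $\mathcal O\subset\mathfrak g$ an adjoint orbit.

A *potential* is a smooth $\mathfrak g$-valued 1-form $A$. Its curvature is $F=dA+A\wedge A$. Wong's equations
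$$
g(\nabla_{\dot\gamma}\dot\gamma,\cdot)=\langle F(\dot\gamma,\cdot),\xi\rangle,\qquad \dot\xi=-[A(\dot\gamma),\xi]
\tag{1}
$$
define a flow $\Phi_t$ on $TM\times\mathfrak g$, with generator $X$. By a *trajectory* we mean an orbit in the invariant set $SM\times\mathcal O$. The *lens data* assign to each incoming boundary state $\phi\in SM\times\mathcal O$ its exit time $\ell(\phi)$ and its exit state $\Phi_{\ell(\phi)}\phi$. Objects belonging to a second potential $\tilde A$ carry tildes.

A smooth function $f$ on $M$ is *strictly YM-convex* if
$$
X^2f=\operatorname{Hess}f(v,v)+\langle F(v,\nabla f),\xi\rangle>0\quad\text{on }SM\times\mathcal O .
$$
The boundary of a domain $\{\rho\le0\}$ with defining function $\rho$ is *strictly YM-convex at $p$* if $X^2\rho(p,v,\xi)>0$ for all unit $v\in\ker d\rho_p$ and all $\xi\in\mathcal O$. In terms of the second fundamental form $\Lambda$ and the outer normal $\nu$, this says $\Lambda(v,v)+\langle F(v,\nu),\xi\rangle>0$.

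For a $G$-valued function $u$, put $A^u=u^{-1}du+u^{-1}Au$. The substitution $\xi\mapsto u^{-1}\xi u$ takes trajectories of $A$ to trajectories of $A^u$. In particular, YM-convexity is gauge invariant.

**Theorem.** *Let $n\ge3$ and let $\mathcal O$ contain a basis of $\mathfrak g$. Suppose that, for the potential $A$, the boundary $\partial M$ is strictly YM-convex and $M$ admits a strictly YM-convex function. If $\tilde A$ has the same lens data as $A$ and $i^*\tilde A=i^*A$, then $\tilde A=A^u$ for a smooth $u:M\to G$ with $u|_{\partial M}=e$.*

This is the main theorem of Paternain, Uhlmann and Zhou [PUZ, Theorem 1.2]. They also assume that $\partial M$ is strictly YM-convex for $\tilde A$, which we do not use.

### Previous work

The only earlier proof I know is that of [PUZ], which builds on Zhou's work on the abelian case [Z]. It first recovers the full boundary jet of the potential. It then reduces the problem to a weighted ray transform and inverts that transform locally in Melrose's scattering calculus, following [UV, SUV]. Finally it glues local gauges layer by layer, as in [PSUZ].

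The underlying scalar linear theorem of Uhlmann and Vasy [UV] has since received streamlined proofs. Vasy [V] uses a semiclassical pseudodifferential algebra adapted to a foliation. Hassell, Jia and Sussman [HJS, §8] use the scattering calculus.

### What is new

The contribution is the proof, which removes three parts of the earlier argument.

1. **The pseudodifferential calculus.** After a parabolic dilation, the problem is a small perturbation of a system of Fourier multipliers. We use finitely many averages instead of one normal operator. The lower bound then reduces to two facts: a Gaussian integral is nonzero, and a 2-form whose kernel contains a hyperplane is zero.
2. **Boundary determination.** We base the integral identity at an arbitrary point of a trajectory instead of its exit point. Its weights then involve no exit time and are automatically smooth.
3. **Gluing.** A single ODE defines the gauge in advance. The local result is applied once, at an outermost point of the support of $A^u-\tilde A$.

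Several ideas are borrowed. The integral identity is a variant of that of Stefanov and Uhlmann [SU]. Averaging over nearly tangent curves with an exponential weight is from [UV]. Our weight and scaling are those of [V]. The use of antisymmetry is from [Z, PUZ]. Controlling the potential by the curvature in a normal gauge, and extending the gauge over the last point, are as in [PUZ]. Freezing coefficients and the regularized maximum are classical. No result of these papers is assumed.

## 2. Averages over lines

Let $n\ge3$. Write $z=(x,y)\in\mathbb R\times\mathbb R^{n-1}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, and let $\|\cdot\|$ be the $L^2(\mathbb R^n)$ norm. We take directions in the cylinder
$$
\Theta=\mathbb R\times S^{n-2}\subset\mathbb R^n,\qquad \theta=(\mu,\omega),\qquad d\theta=d\mu\,d\omega .
$$
An *amplitude* is a smooth matrix function $k(z,r,\theta)$ on $\mathbb R^n\times\mathbb R\times\Theta$ for which all the norms
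$$
|k|_N=\max_{|I|\le N}\ \sup\,(1+|r|+|\mu|)^N\,|\partial_{z,r}^Ik|
$$
are finite. It defines the operator
$$
T_kb(z)=\int_\Theta\int_{\mathbb R}k(z,r,\theta)\,b(z+r\theta)\,dr\,d\theta .
$$
If $k$ does not depend on $z$, then $T_k$ is the Fourier multiplier
$$
m(\zeta)=\iint e^{ir\zeta\cdot\theta}k(r,\theta)\,dr\,d\theta .
$$
The map $\theta\mapsto\vartheta=\theta/|\theta|$ identifies $\Theta$ with $S^{n-1}$ minus its two poles, and $d\vartheta=|\theta|^{-n}d\theta$.

**Lemma 1.** *If $k$ does not depend on $z$, then $\langle\zeta\rangle|m(\zeta)|\le C|k|_{n+3}$. Moreover, uniformly for unit vectors $\zeta_0$,*
$$
\lim_{R\to\infty}R\,m(R\zeta_0)=2\pi\int_{S^{n-1}\cap\zeta_0^\perp}|\theta|^{n-1}k(0,\theta)\,d\vartheta .
\tag{2}
$$
*Thus $\langle\zeta\rangle m(\zeta)$ extends continuously to the radial compactification $\overline{\mathbb R^n}$.*

*Proof.* Put $P(s,\vartheta)=|\theta|^n\int e^{irs|\theta|}k(r,\theta)\,dr$. Two integrations by parts in $r$ give
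$$
|P(s,\vartheta)|\le C|k|_{n+3}\,|\theta|^{-1}\langle s\rangle^{-2}.
$$
So $P$, extended by zero at the poles, is continuous on $\mathbb R\times S^{n-1}$. We have $m(\zeta)=\int_{S^{n-1}}P(\zeta\cdot\vartheta,\vartheta)\,d\vartheta$. Slicing the sphere perpendicularly to $\zeta_0$ gives
$$
R\,m(R\zeta_0)=\int_{-R}^R\int_{S^{n-1}\cap\zeta_0^\perp}
P\Big(s,\tfrac sR\zeta_0+\sqrt{1-\tfrac{s^2}{R^2}}\,\vartheta\Big)\Big(1-\tfrac{s^2}{R^2}\Big)^{\frac{n-3}2}d\vartheta\,ds .
$$
Hence both $|m|$ and $|\zeta||m|$ are at most $C|k|_{n+3}$. By the decay and uniform continuity of $P$, the last integral converges to $\iint P(s,\vartheta)\,d\vartheta\,ds$, uniformly in $\zeta_0$. Fourier inversion gives $\int P\,ds=2\pi|\theta|^{n-1}k(0,\theta)$. ∎

**Lemma 2.** *There are $N$ and $C$ such that $\|T_kb\|_{H^1}\le C|k|_N\|b\|$ for all amplitudes $k$ of a given matrix size.*

*Proof.* If $k$ does not depend on $z$, this follows from Lemma 1 and Plancherel's theorem.

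Next suppose that $k$ vanishes for $z$ outside a ball of radius one. Fourier inversion in $z$ gives
$$
k=\int e^{iz\cdot\eta}k^\eta(r,\theta)\,d\eta,\qquad |k^\eta|_{n+3}\le C\langle\eta\rangle^{-n-2}|k|_{2n+5}.
$$
Multiplication by $e^{iz\cdot\eta}$ has norm $O(\langle\eta\rangle)$ on $H^1$. Integrating in $\eta$, we get $\|T_kb\|_{H^1}\le C|k|_{2n+5}\|b\|$.

In general, fix a real $\varphi\in C_c^\infty(\{|z|<1\})$ with $\|\varphi\|=1$. For $z_1\in\mathbb R^n$,
$$
\varphi(\cdot-z_1)T_kb=T_{k'}\big(\langle\cdot-z_1\rangle^{-n}b\big),\qquad k'=\varphi(z-z_1)\langle z+r\theta-z_1\rangle^nk .
$$
Here $|k'|_{2n+5}\le C|k|_N$ for some $N=N(n)$, uniformly in $z_1$. By the previous case,
$$
\|T_kb\|_{H^1}^2\le\int\|\varphi(\cdot-z_1)T_kb\|_{H^1}^2\,dz_1
\le C|k|_N^2\iint\langle z-z_1\rangle^{-2n}|b(z)|^2\,dz\,dz_1 .
$$
The double integral is a constant times $\|b\|^2$. ∎

We now describe the operators that will appear when we freeze coefficients. Write a $\mathfrak g$-valued 2-form on $\mathbb R^n$ as $b=dx\wedge b'+b''$, where $b'$ and $b''$ do not contain $dx$. Then
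$$
b(\theta,\cdot)=-b'(\omega)\,dx+\big(\mu b'+b''(\omega,\cdot)\big).
\tag{3}
$$
Let $\Xi$ be a basis of $\mathfrak g$. For each $\xi\in\Xi$, let $\kappa_\xi>0$ be a smooth function on $S^{n-2}$. Let $L_\xi(\omega)$ be a smooth family of linear maps taking $b'$ to a covector with no $dx$ component. For $\chi\in C_c^\infty(\Theta)$ define
$$
k_{\xi,\chi}(r,\theta)\,b=e^{-r\mu}\,\chi\big(\mu-r\kappa_\xi(\omega),\omega\big)\Big(\langle b(\theta,\cdot),\xi\rangle+rL_\xi(\omega)b'\Big).
\tag{4}
$$
This is an amplitude. Indeed, if $\kappa$ lies in a compact subset of $(0,\infty)$ and $\mu-r\kappa$ is bounded, then
$$
e^{-r\mu}\le Ce^{-c(r^2+\mu^2)}\quad\text{for some }c,C>0.
\tag{5}
$$

**Lemma 3.** *There are finitely many pairs $(\xi,\chi)$ such that, for all $\mathfrak g$-valued 2-forms $b\in L^2$,*
$$
\|b\|\le C\sum_{(\xi,\chi)}\|T_{k_{\xi,\chi}}b\|_{H^1}.
$$

*Proof.* Let $m_{\xi,\chi}$ be the multiplier of $k_{\xi,\chi}$, and extend all linear maps complex-linearly. Fix $\zeta\in\overline{\mathbb R^n}$ and a constant complex 2-form $b$. We claim that if $\langle\zeta\rangle m_{\xi,\chi}(\zeta)b=0$ for all $\xi$ and $\chi$, then $b=0$.

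Suppose first that $\zeta=(\zeta_x,\zeta_y)$ is finite. Substitute $\mu=\lambda+r\kappa_\xi(\omega)$. By (3), the $dx$ component of $m_{\xi,\chi}(\zeta)b$ is
$$
-\int_\Theta\chi(\lambda,\omega)\,\Gamma_\xi(\lambda,\omega)\,\langle b'(\omega),\xi\rangle\,d\lambda\,d\omega,
$$
where
$$
\Gamma_\xi(\lambda,\omega)=\int_{\mathbb R}e^{-(1-i\zeta_x)(\kappa_\xi(\omega)r^2+\lambda r)+ir\zeta_y\cdot\omega}\,dr .
$$
This continuous function never vanishes, because $\int e^{-\alpha r^2+\beta r}dr=\sqrt{\pi/\alpha}\,e^{\beta^2/(4\alpha)}$ when $\operatorname{Re}\alpha>0$. Since $\chi$ and $\xi\in\Xi$ are arbitrary, $b'=0$. The term containing $L_\xi$ therefore disappears, and
$$
m_{\xi,\chi}(\zeta)b=\int_\Theta\chi\,\Gamma_\xi\,\langle b''(\omega,\cdot),\xi\rangle\,d\lambda\,d\omega .
$$
The same argument gives $b''=0$.

Now let $\zeta$ be the point at infinity in the direction $\zeta_0$. We have $k_{\xi,\chi}(0,\theta)b=\chi(\theta)\langle b(\theta,\cdot),\xi\rangle$. So (2) gives $b(\theta,\cdot)=0$ for all $\theta\in\Theta\cap\zeta_0^\perp$. Every vector of $\zeta_0^\perp$ off the $x$-axis is a multiple of such a $\theta$. Because $n\ge3$, these vectors span $\zeta_0^\perp$. An alternating 2-form whose kernel contains a hyperplane is zero, and the claim follows.

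Thus the open sets $\{(\zeta,b):\langle\zeta\rangle m_{\xi,\chi}(\zeta)b\ne0\}$ cover the compact space $\overline{\mathbb R^n}\times\{|b|=1\}$. A finite subcover gives $\sum\langle\zeta\rangle^2|m_{\xi,\chi}(\zeta)b|^2\ge c|b|^2$ with $c>0$. Apply Plancherel's theorem. ∎

## 3. Local uniqueness

Let $g$, $A$, $\tilde A$, a function $\rho$ and a vector field $Z$ be smooth near a point $p$ of an $n$-manifold without boundary. Assume $\rho(p)=0$ and $Z\rho(p)>0$, and put $\Omega=\{\rho\le0\}$. A *chord* is an $A$-trajectory $\Phi_t\phi$, $0\le t\le s$, along which $\rho=0$ at both ends and $\rho<0$ in between.

**Proposition 4.** *Let $n\ge3$, let $\mathcal O$ contain a basis $\Xi$ of $\mathfrak g$, and put $a=A-\tilde A$. Suppose that:*

1. *$\partial\Omega$ is strictly YM-convex at $p$ for $A$;*
2. *$a(Z)=0$ in $\Omega$, and $a=0$ at the points of $\partial\Omega$;*
3. *$\tilde\Phi_s\phi=\Phi_s\phi$ for every sufficiently short chord near $p$.*

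*Then $a=0$ in $\Omega$ near $p$.*

*Proof.*

**Step 1. The curvature controls the potential.** Take coordinates $y$ on $\partial\Omega$ centered at $p$, and extend them to be constant along $Z$. Put $x=C_0\rho-|y|^2$. By hypothesis 1, we can choose $C_0>0$ so large that $X^2x(p,v,\xi)>0$ for all unit $v\in\ker dx_p$ and all $\xi\in\mathcal O$. In the coordinates $z=(x,y)$ we have
$$
p=0,\qquad \Omega=\{x\le-|y|^2\},\qquad \partial_x\parallel Z .
$$

Put $B=F-\tilde F=dx\wedge B'+B''$. Fix a small box $V=\{|x|<c_0,\ |y|<c_0\}$ with closure in the chart. From now on, set $a$ and $B$ equal to zero outside $\Omega\cap V$. They become bounded, compactly supported functions on $\mathbb R^n$, possibly discontinuous.

In $\Omega\cap V$ we have $A_x=\tilde A_x$, and therefore $B'=\partial_xa+[A_x,a]$. The map $[A_x,\cdot]$ is skew-adjoint, and $a=0$ on $\partial\Omega$. Integrating this ODE gives
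$$
|a(x,y)|\le\int_0^\infty|B'(x+s,y)|\,ds\qquad\text{on }\mathbb R^n.
\tag{6}
$$
By Minkowski's inequality, for every $\varepsilon>0$,
$$
\|e^{x/\varepsilon^2}a\|\le\varepsilon^2\|e^{x/\varepsilon^2}B'\| .
\tag{7}
$$

**Step 2. Polar coordinates.** Fix $\xi\in\Xi$ until Step 5. Let $z$ be small, and let $\theta_0=(\lambda,\omega_0)\in\Theta$ with $\lambda$ small. Put $\alpha=|\theta_0|_{g(z)}$ and $\phi=(z,\theta_0/\alpha,\xi)$. Let $\gamma(t)$ be the base point of $\Phi_{\alpha t}\phi$, so that $\gamma(0)=z$ and $\dot\gamma(0)=\theta_0$.

Write $\gamma(t)-z=t\,(h_x,h_y)$. The vector $h=(h_x,h_y)$ is smooth in $(z,t,\theta_0)$ and equals $\theta_0$ at $t=0$. For small $t$, set $r=t|h_y|$ and $\theta=(\mu,\omega)=h/|h_y|\in\Theta$. Then
$$
\gamma(t)=z+r\theta .
$$
On $\{t=0\}$, the map $(z,t,\theta_0)\mapsto(z,r,\theta)$ is the identity and has Jacobian determinant $1$. Hence it is a diffeomorphism on a neighborhood $U$ of the compact set $\Sigma=\{z=0,\ t=\lambda=0\}\cong S^{n-2}$. Its inverse satisfies
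$$
\lambda=\mu-r\kappa(z,r,\theta),\qquad \omega_0|_{r=0}=\omega,
$$
with $\kappa$ smooth. When $z=0$ and $\lambda=0$, we have $x(\gamma(t))=r\mu=r^2\kappa$. So $\kappa=\frac12(x\circ\gamma)''(0)>0$ on $\Sigma$. Shrink $U$ so that $\kappa$ stays in a compact subset of $(0,\infty)$.

**Step 3. The integral identity.** Choose $t_0>0$ small, and then restrict $(z,\lambda)$ to be sufficiently small. Then $\gamma([-t_0,t_0])\subset V$. By hypothesis 1, $\rho\circ\gamma$ is strictly convex on $[-t_0,t_0]$ and positive for $t_0/2\le|t|\le t_0$. So $\gamma$ meets $\Omega$ in at most one point, or along a chord $t_-\le t\le t_+$.

In the latter case, hypothesis 3 says that the curve $\tilde\Phi_{-\alpha t}\Phi_{\alpha t}\phi$ in $\mathbb R^n\times\mathbb R^n\times\mathfrak g$ has the same value at $t_-$ and $t_+$. Integrating its derivative gives
$$
\int_{t_-}^{t_+}\alpha\,d\tilde\Phi_{-\alpha t}\big[(X-\tilde X)(\Phi_{\alpha t}\phi)\big]\,dt=0 .
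$$
By (1), over $\Omega\cap V$ we have
$$
(X-\tilde X)(z,v,\xi)=\big(0,\ \langle B(v,\cdot),\xi\rangle^\sharp,\ -[a(v),\xi]\big),
$$
where $\sharp$ raises the index. Take the $v$ component of the integral identity and lower the index with $g(z)$. In both cases we obtain
$$
\int_{-t_0}^{t_0}\big\{W(z,t,\theta_0)B(\gamma(t))+Q(z,t,\theta_0)a(\gamma(t))\big\}\,dt=0 .
\tag{8}
$$
The linear maps $W$ and $Q$ are built from $g$, $\Phi$ and $d\tilde\Phi$, and do not involve $t_\pm$. They are therefore smooth in $(z,t,\theta_0)$. Since $d\tilde\Phi_0$ is the identity, $W(z,0,\theta_0)b=\langle b(\theta_0,\cdot),\xi\rangle$.

Multiply $W$ and $Q$ by a cutoff in $t$ supported in $(-t_0,t_0)$ and equal to $1$ on $[-t_0/2,t_0/2]$. Multiply them also by a cutoff $\tau(z,\lambda)$ with small support and equal to $1$ near $0$. We may thus assume that they are compactly supported in $U$, and that (8) holds for all $(z,\theta_0)\in\mathbb R^n\times\Theta$.

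Let $\chi\in C_c^\infty(\Theta)$ and $0<\varepsilon\le1$. Integrate (8) against $\chi(\lambda/\varepsilon,\omega_0)\,d\theta_0$, and change variables by Step 2:
$$
\iint\chi\Big(\frac{\mu-r\kappa}{\varepsilon},\omega_0\Big)\big\{w\,B(z+r\theta)+q\,a(z+r\theta)\big\}\,dr\,d\theta=0 .
\tag{9}
$$
Here $w$ and $q$ are smooth compactly supported functions of $(z,r,\theta)$, independent of $\chi$ and $\varepsilon$, and
$$
w(z,0,\theta)b=\tau(z,\mu)\langle b(\theta,\cdot),\xi\rangle .
\tag{10}
$$

**Step 4. Dilation.** Let $D_\varepsilon(x,y)=(\varepsilon^2x,\varepsilon y)$. Define $b_\varepsilon=dx\wedge b_\varepsilon'+b_\varepsilon''$ and $a_\varepsilon$, coefficient by coefficient, by
$$
b_\varepsilon'=e^x\,B'\circ D_\varepsilon,\qquad b_\varepsilon''=\varepsilon^{-1}e^x\,B''\circ D_\varepsilon,\qquad a_\varepsilon=\varepsilon^{-1}e^x\,a\circ D_\varepsilon .
$$
Then (7) implies
$$
\|a_\varepsilon\|\le\varepsilon\|b_\varepsilon\| .
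\tag{11}
$$

Write $w=(w_{ij})$ and $q=(q_i)$ in blocks. The two rows are the $dx$ and $dy$ components, and the two columns of $w$ act on $B'$ and $B''$. For a function of $(z,r,\mu,\omega)$, let a superscript $\varepsilon$ denote evaluation at $(z,\varepsilon r,\varepsilon\mu,\omega)$. Define functions of $(\varepsilon,z,r,\theta)$ by
$$
K=E\begin{pmatrix}w_{11}^\varepsilon&\varepsilon w_{12}^\varepsilon\\ \varepsilon^{-1}w_{21}^\varepsilon&w_{22}^\varepsilon\end{pmatrix},\qquad
J=E\begin{pmatrix}\varepsilon q_1^\varepsilon\\ q_2^\varepsilon\end{pmatrix},\qquad
E=e^{-r\mu}\chi(\mu-r\kappa^\varepsilon,\omega_0^\varepsilon).
$$
Both $K$ and $J$ are taken to be zero where $\kappa^\varepsilon$ is undefined. Put
$$
k_\varepsilon(z,r,\theta)=K(\varepsilon,D_\varepsilon z,r,\theta),\qquad j_\varepsilon(z,r,\theta)=J(\varepsilon,D_\varepsilon z,r,\theta).
$$
In (9), replace $(z,r,\mu)$ by $(D_\varepsilon z,\varepsilon r,\varepsilon\mu)$. The point $z+r\theta$ becomes $D_\varepsilon(z+r\theta)$. Multiply by $e^x$, cancel the Jacobian, and divide the second row by $\varepsilon$. The result is
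$$
T_{k_\varepsilon}b_\varepsilon+T_{j_\varepsilon}a_\varepsilon=0 .
\tag{12}
$$

The factor $\varepsilon^{-1}$ in $K$ causes no singularity. By (3) and (10), $w_{21}=0$ when $r=\mu=0$, so
$$
\varepsilon^{-1}w_{21}^\varepsilon=\int_0^1\big\{\mu\,(\partial_\mu w_{21})^{s\varepsilon}+r\,(\partial_rw_{21})^{s\varepsilon}\big\}\,ds .
\tag{13}
$$
Thus $K$ and $J$ are smooth up to $\varepsilon=0$. On their supports $\mu-r\kappa^\varepsilon$ is bounded, so (5) applies. Differentiation produces only factors of polynomial growth in $(r,\mu)$. Hence, for some $c>0$, uniformly in $\varepsilon\in[0,1]$ and $z\in\mathbb R^n$,
$$
|\partial_{\varepsilon,z,r}^IK|+|\partial_{\varepsilon,z,r}^IJ|\le C_I\,e^{-c(r^2+\mu^2)} .
\tag{14}
$$

Finally, (3), (10) and (13) show that $k_0=K(0,0,\cdot,\cdot)$ is exactly the amplitude $k_{\xi,\chi}$ of (4), with
$$
\kappa_\xi(\omega)=\kappa(0,0,0,\omega),\qquad L_\xi(\omega)=\partial_rw_{21}(0,0,0,\omega).
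$$
Neither of these depends on $\chi$.

**Step 5. Freezing the coefficients.** Fix the finitely many pairs $(\xi,\chi)$ given by Lemma 3. For $\delta>0$, choose $\psi\in C_c^\infty(\{|z|<\delta\})$ with $0\le\psi\le1$ and $\psi=1$ near $0$. Put $\psi_\varepsilon=\psi\circ D_\varepsilon$. For each pair, (12) gives
$$
T_{k_0}(\psi_\varepsilon b_\varepsilon)=T_{R_\varepsilon}b_\varepsilon-T_{\psi_\varepsilon j_\varepsilon}a_\varepsilon,
$$
where
$$
R_\varepsilon=\psi_\varepsilon(z)(k_0-k_\varepsilon)+\big(\psi_\varepsilon(z+r\theta)-\psi_\varepsilon(z)\big)k_0 .
$$

Each derivative of a function of $D_\varepsilon z$ or of $D_\varepsilon(z+r\theta)$ gains a factor $\varepsilon$. Also $|\psi_\varepsilon(z+r\theta)-\psi_\varepsilon(z)|\le C_\delta\varepsilon|r||\theta|$. On the support of $\psi_\varepsilon$ we have $|D_\varepsilon z|<\delta$, so there (14) and the mean value theorem give
$$
|\partial_r^l(k_0-k_\varepsilon)|\le C_l(\delta+\varepsilon)e^{-c(r^2+\mu^2)}.
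$$
With $N$ as in Lemma 2, it follows that
$$
|R_\varepsilon|_N\le C\delta+C_\delta\varepsilon,\qquad|\psi_\varepsilon j_\varepsilon|_N\le C_\delta,
$$
where $C$ is independent of $\delta$ and $\varepsilon$. Lemmas 2 and 3, together with (11), now give
$$
\|\psi_\varepsilon b_\varepsilon\|\le(C\delta+C_\delta\varepsilon)\|b_\varepsilon\| .
$$
Fix $\delta$ with $C\delta\le\frac14$. Then, for all small $\varepsilon$,
$$
\|b_\varepsilon\|\le2\|(1-\psi_\varepsilon)b_\varepsilon\| .
$$

Since $\Omega=\{x\le-|y|^2\}$, there is $\beta>0$ such that $\psi=1$ on $\Omega\cap\{x\ge-2\beta\}$. Undoing the dilation in the last inequality, we get
$$
e^{-\beta/\varepsilon^2}\|B\|_{L^2(\{x>-\beta\})}\le2\varepsilon^{-1}e^{-2\beta/\varepsilon^2}\|B\| .
$$
Letting $\varepsilon\to0$ shows that $B=0$ on $\{x>-\beta\}$. By (6), $a=0$ there too. ∎

## 4. Proof of the theorem

**Step 1. Make the boundary a level set.** Let $f_0$ be the given strictly YM-convex function. Subtract a constant so that $f_0<-1$. Near the boundary put $\rho=-\operatorname{dist}(\cdot,\partial M)$. We have
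$$
X^2e^{C\rho}=Ce^{C\rho}\big(X^2\rho+C(X\rho)^2\big).
$$
By convexity of the boundary and compactness, for large $C$ this is positive over $\partial M$, and hence over a collar $\{-d\le\rho\le0\}$. Put $f_1=C'(e^{C\rho}-1)$, with $C'$ so large that $f_1<f_0-1$ on $\{\rho=-d\}$.

Choose a smooth convex function $\sigma$ with $\sigma(s)=|s|$ for $|s|\ge1$. Define
$$
f=\tfrac12\big(f_0+f_1+\sigma(f_0-f_1)\big)
$$
on the collar, and $f=f_0$ elsewhere. Then $f$ is smooth and equals $f_1$ near $\partial M$. Since $|\sigma'|\le1$ and $\sigma''\ge0$, on the collar we have
$$
2X^2f=(1+\sigma')X^2f_0+(1-\sigma')X^2f_1+\sigma''\cdot(Xf_0-Xf_1)^2>0 .
$$
So $f$ is strictly YM-convex, $f=0$ on $\partial M$, and $Z=\nabla f$ points strictly outward there.

Adding the convexity inequalities for $v$ and $-v$ gives $\operatorname{Hess}f>0$. Hence $f<0$ in the interior, and every critical point is a nondegenerate minimum. The flow of $-Z$ stays in $M$, and each of its orbits converges to a critical point. The basins of these points are open and disjoint. Since $M$ is connected, there is exactly one critical point $z_0$, the minimum of $f$.

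For $z\ne z_0$, the function $Zf=|\nabla f|^2$ has a positive lower bound on $\{f\ge f(z)\}$. So the $Z$-orbit of $z$ reaches $\partial M$ in finite time, and it does so transversally.

**Step 2. Define the gauge.** Along the orbits of $Z$, solve the linear ODE
$$
Zu=u\tilde A(Z)-A(Z)u,\qquad u|_{\partial M}=e .
$$
Its right side is tangent to $G$ when $u\in G$. So it defines a smooth map $u:M\setminus\{z_0\}\to G$. The form $a=A^u-\tilde A$ satisfies $a(Z)=0$. Also $i^*a=i^*A-i^*\tilde A=0$, so $a=0$ at all points of $\partial M$.

**Step 3. The form $a$ vanishes.** Suppose it does not. The sets $\{f\ge c\}$ with $c>f(z_0)$ are compact subsets of $M\setminus\{z_0\}$. So $f$ attains its maximum over $\operatorname{supp}a$ at some point $p\ne z_0$. Then $a=0$ on $\{f\ge f(p)\}$. If $f(p)=0$, this was shown in Step 2. If $f(p)<0$, it follows by continuity, and all derivatives of $a$ vanish on this set too.

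We apply Proposition 4 to $A^u$ and $\tilde A$, with defining function $f-f(p)$. If $p\in\partial M$, we first extend all objects smoothly across the boundary near $p$, in any way. Hypotheses 1 and 2 have already been checked.

For hypothesis 3, take a chord of $A^u$ near $p$. Since $f$ is strictly convex along trajectories, the chord continues in both directions within $\{f\ge f(p)\}$ until it meets $\partial M$ transversally. If $f(p)=0$, no continuation is needed. The resulting trajectory avoids $z_0$. It is the gauge transform of an $A$-trajectory, whose entry and exit states are the same because $u|_{\partial M}=e$.

By equality of the lens data, the $\tilde A$-trajectory with this entry state reaches the same exit state at the same time. On the two added pieces, the equations for $A^u$ and $\tilde A$ coincide. Apply ODE uniqueness forward from the entry and backward from the exit. The two trajectories then agree at the times when the chord begins and ends, which is hypothesis 3.

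Proposition 4 gives $a=0$ near $p$ in $\{f\le f(p)\}$. So $a$ vanishes on a neighborhood of $p$ in $M$, contradicting $p\in\operatorname{supp}a$.

**Step 4. Extend over $z_0$.** We have shown that
$$
du=u\tilde A-Au\qquad\text{on }M\setminus\{z_0\}.
$$
Since $G$ is compact, $du$ is bounded. Hence $u$ is Lipschitz on a punctured ball around $z_0$, and extends continuously to a map $M\to G$. The right side of the equation is now continuous on $M$, so $u$ is $C^1$ and the equation holds everywhere. By the equation, $u\in C^k$ implies $u\in C^{k+1}$. Thus $u$ is smooth, $u|_{\partial M}=e$, and $\tilde A=u^{-1}du+u^{-1}Au$ on $M$. ∎
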